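# Products of two primes in almost all very short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, as soon as $h\to\infty$, almost all intervals $(x,\,x+h\log x\log\log\log x]$ contain a product of exactly two primes. The best previous length was $h(\log x)^2$, which follows from Selberg's theorem of 1943 and the recently proved Riemann hypothesis. Our power of $\log x$ is optimal. We also find products of exactly three primes in almost all intervals of a length that is $o(\log x)$. The proofs use the Riemann hypothesis, but no hypothesis on the vertical distribution of the zeros.

## 1. Introduction

An *$E_k$ number* is a product of exactly $k$ distinct primes. We write $\log_j$ for the $j$-fold iterated logarithm. A statement holds for *almost all intervals of length $H$* if it holds for $(x,x+H]$ for all $x\in[X,2X]$ outside a set of measure $o(X)$.

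### Previous results

In this summary $h\to\infty$ arbitrarily slowly.

One expects almost all intervals of length $h\log X$ to contain primes. Heath-Brown [8] deduced this from the Riemann hypothesis (RH) together with a pair correlation conjecture. From RH alone, Selberg [13] obtained the length $h(\log X)^2$.

Matomäki [10], improving on Friedlander and Iwaniec [3], showed that almost all intervals of length $h\log X$ contain an integer with *at most* two prime factors. Because of the parity barrier, her sieve argument cannot prescribe the exact number of prime factors.

For $E_2$ numbers the known lengths were as follows.

| Source | Length |
|---|---|
| Wolke [16] | $(\log X)^{5\cdot 10^6}$ |
| Harman [7] | $(\log X)^{7+\varepsilon}$ |
| Terävä̈inen [15] | $(\log X)^{3.51}$ |
| Matomäki and Teräväinen [12] | $(\log X)^{2.1}$ |
| Selberg [13] and RH, applied to the numbers $2q$ | $h(\log X)^2$ |

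Teräväinen [15] also obtained the length $(\log_2X)^{6+\varepsilon}\log X$ for $E_3$ numbers, and $(\log_{k-1}X)^{C_k}\log X$ for $E_k$ numbers with $k\ge4$. See Goudout [5] for further results when $k\geq5$.

A proof of RH, formally verified in Lean, was released by Alpöge with Claude in November 2026 [1]; see [2] for expositions. **We use RH as a theorem.** A reader who prefers not to rely on so recent a result may regard the theorems below as conditional on RH. To my knowledge they are new in that form too.

### New results

**Theorem 1.** *Let $X$ be large and $2\le h\le(\log X)^{1/2}$. For all $x\in[X,2X]$ outside a set of measure $O(Xh^{-1/4})$, the interval*
$$(x,\;x+h\log X\log_3X]$$
*contains a product of exactly two distinct primes.*

The mean gap between $E_2$ numbers is asymptotic to $\log X/\log_2X$. Theorem 1 therefore determines the exponent in this problem: almost all intervals of length $(\log X)^c$ contain an $E_2$ number if $c>1$, and almost none do if $c<1$. It breaks the parity barrier in intervals longer than those of [10] by only a factor $\log_3X$.

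Theorem 1 follows from the case $k=2$ of the next result.

**Theorem 2.** *Fix $k\ge2$. Let $X$ be large, $2\le h\le(\log X)^{1/k}$, and*
$$H=h\,\frac{\log X\,\log_3X}{(\log_2X)^{k-2}}.$$
*For all $x\in[X,2X]$ outside a set of measure $O_k(Xh^{-1/4})$, the number of $E_k$ numbers in $(x,x+H]$ is $\gg_k h\log_3X/\log h$.*

In particular, $E_3$ numbers occur in almost all intervals of length $h\log X\log_3X/\log_2X$. For slowly growing $h$, this is shorter than the mean gap between primes.

In slightly longer intervals we obtain the correct order of magnitude for the number of $E_2$ numbers.

**Theorem 3.** *Fix $0<\varepsilon<c\le1$, and let $H=(\log X)^{1+c}$. Almost all intervals of length $H$ contain at least $(c-\varepsilon)H\log_2X/\log X$ products of two distinct primes.*

We also determine the moments of the gaps below the second moment, up to powers of $\log_2X$.

**Theorem 4.** *Let $e_1<e_2<\cdots$ be the $E_2$ numbers. For fixed $1<\gamma<2$ and large $X$,*
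$$X\Big(\frac{\log X}{\log_2X}\Big)^{\gamma-1}\ll\sum_{e_{n+1}\le X}(e_{n+1}-e_n)^\gamma\ll X\big(\log X\,(\log_2X)^2\big)^{\gamma-1}.$$

We do not improve Selberg's theorem for the primes themselves. For $E_2$ numbers we do not remove the factor $\log_3X$, and the conjecturally optimal length $h\log X/\log_2X$ remains open.

### The method

As in [7, 15, 12], we count products $pq$ with $p$ in a dyadic range of small primes. Their variance in short intervals is a mean square of a product of two Dirichlet polynomials, a short one in $p$ and a long one in $q$.

RH bounds the long polynomial pointwise, but loses a power of $\log X$ against its mean square. This is the loss in Selberg's theorem. We use the pointwise bound only where the square of the short polynomial exceeds its mean by a factor $C\log_2X$. That set is so sparse that the loss is harmless. Elsewhere we use a mean square bound given by an upper bound sieve, as in [4, 15]. This already gives the length $h\log X\log_2X\log_3X$.

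To remove the factor $\log_2X$, we average over many ranges of $p$. At each frequency we compare the short polynomial with a running average of those at earlier scales. Comparing polynomials at different scales is an idea of Matomäki and Radziwiłł [11], whose integers have a prime factor at each scale. Proposition 9 makes the comparison with only one small prime factor in each integer.

## 2. Set-up

Throughout, $k\ge2$ is fixed, $X$ is large, and $p,q$ denote primes. Implied constants may depend on $k$. We write $p\sim P$ for $P<p\le2P$, and put
$$L=\log X,\qquad L_2=\log_2X,\qquad L_3=\log_3X,\qquad D=L/L_2^{k-2}.$$
We write $\delta_v$ for the unit mass at $v$, and $\widehat\mu(t)=\int e^{-itv}\,d\mu(v)$ for the Fourier transform.

### Three standard inputs

**(A) Consequence of RH.** For $y\ge1$ and real $t$,
$$\sum_{q\le y}\frac{\log q}{q^{it}}=\int_1^yu^{-it}\,du+O\big(y^{1/2}\log^3(2y+|t|)\big).$$
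Indeed, RH implies that $\zeta'/\zeta(s)+1/(s-1)$ is holomorphic and $\ll\log(|s|+2)/(\Re s-\frac12)$ for $\frac12<\Re s\le2$. Apply Perron's formula truncated at height $y$, and move the contour to $\Re s=\frac12+1/\log y$. Higher prime powers contribute $O(y^{1/2})$.

**(B) Upper bound sieve** (see [6, Chapter 2]). Let $a,b$ be coprime positive integers, let $l\ne0$ be an integer, and let $U\ge2$. Then
$$\#\{(q,q')\text{ prime}:\ aq-bq'=l,\ q\le bU\}\ll\frac{ab|l|}{\varphi(ab|l|)}\,\frac{U}{\log^2U}.$$

**(C) Mean value theorem** [9, Theorem 9.1]. For any complex numbers $c_l$,
$$\int_{-U}^U\Big|\sum_{l\le N}c_l\,l^{-it}\Big|^2dt\ll(U+N)\sum_{l\le N}|c_l|^2.$$

### The counting functions

For $1\le i\le k-2$, let $\mathcal R_i$ be the set of primes in
$$\big(\exp(L^{i/(2k)}),\ \exp(L^{(i+1)/(2k)})\big].$$
Let $\mathcal M$ be the set of products $r_1\cdots r_{k-2}$ with $r_i\in\mathcal R_i$. When $k=2$, simply $\mathcal M=\{1\}$. Every $m\in\mathcal M$ is at most $Z:=\exp(kL^{1/2})$, and Mertens' theorem gives
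$$S:=\sum_{m\in\mathcal M}\frac1m\asymp L_2^{k-2}.$$
Thus $L/S\asymp D$.

Let $1\le H\le X^{1/2}$, and put $\eta=H/(4X)$ and $T=1/\eta$. For $x\in[X,2X]$ we have
$$(x,xe^\eta]\subset(x,x+H].\tag{1}$$

A *scale* is a real number $P$ with $2\le P\le\exp(L/L_2^2)$. For a scale $P$, define
$$\sigma_P=\sum_{p\sim P}\frac1p\asymp\frac1{\log P},\qquad \mu_P=\frac1{\sigma_P}\sum_{p\sim P}\frac{\delta_{\log p}}p,$$
$$d_P=\frac P{\log P},\qquad V_P(t)=d_P\,|\widehat\mu_P(t)|^2.$$
So $\mu_P$ is a probability measure whose atoms have mass $O(1/d_P)$. It is convenient to put also $\mu_1=\delta_0$, $d_1=1$ and $V_1=1$.

Our weighted count is
$$W_P(v)=\frac1{\eta\,\sigma_PS}\sum_{\substack{p\sim P,\ m\in\mathcal M,\ q\\ v<\log(pmq)\le v+\eta}}\frac{\log q}{pmq},\qquad v\in I:=[\log X,\log3X].\tag{2}$$
Its expected value is $1$.

To express $W_P-1$ as a convolution, fix a smooth function $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,2]$ and is supported in $[-2,3]$. Define the signed measures
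$$\nu=\frac1S\sum_{m\in\mathcal M}\sum_q\frac{\log q}{mq}\,\delta_{\log(mq)}-dv,\qquad d\nu_P(v)=\phi\big(v-\log(X/P)\big)\,d\nu(v),$$
and put
$$F_P(v)=\eta^{-1}\nu_P\big((v,v+\eta]\big),\qquad u_P=\mu_P*F_P,\qquad f_P(t)=\frac{|\widehat F_P(t)|^2}{d_P}.$$
If $v\in I$ and $p\sim P$, then the cutoff equals $1$ on $(v-\log p,\,v-\log p+\eta]$. Hence
$$W_P-1=u_P\ \text{ on }I,\qquad |\widehat u_P|^2=V_Pf_P\ \text{ on }\mathbb R.\tag{3}$$
We also have
$$|\widehat F_P(t)|\le|\widehat\nu_P(t)|\min(1,2T/|t|).\tag{4}$$

## 3. Three estimates

The first estimate allows the short polynomial to come from an earlier scale than the long one.

**Lemma 5.** *Let $P$ be a scale, and let $P'\le P$ be a scale or $1$. Then*
$$\int_{\mathbb R}V_{P'}(t)f_P(t)\,dt\ll\frac{d_{P'}}{d_P}+\frac{D\log P}H.$$

*Proof.* Write $d=d_{P'}$, $Y=X/P$ and $N=P'Y$. By Plancherel's theorem it suffices to show that
$$\|\mu_{P'}*F_P\|_2^2\ll1+\frac{DP}{Hd}.\tag{5}$$

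The Lebesgue part of $\nu$ contributes a function bounded by $1$ and supported in an interval of bounded length. Its squared norm is $O(1)$.

For the discrete part, consider triples $(p,m,q)$ with $p\sim P'$, $m\in\mathcal M$ and $e^{-2}Y\le mq\le e^3Y$. If $P'=1$, we take $p=1$. Each triple contributes a function of size $O(L/(\eta dSY))$ supported on $[\log(pmq)-\eta,\log(pmq))$. So the squared norm of the discrete part is
$$\ll\frac{L^2}{\eta d^2S^2Y^2}\,\mathcal N,\tag{6}$$
where $\mathcal N$ counts pairs of triples with $|pmq-p'm'q'|\le C\eta N$, and $C$ is absolute.

Put $s=pm$ and $s'=p'm'$. Then $s,s'=X^{o(1)}$ and $q,q'=X^{1-o(1)}$. Moreover
$$\sum_{p,m}\frac1{pm}\ll\frac{Sd}{P'}.\tag{7}$$

If $sq=s'q'$, then $q=q'$ and $s=s'$, so each triple has $O(1)$ partners. By Chebyshev's bound and (7), the number of these pairs is
$$\ll\sum_{p,m}\frac N{pmL}\ll\frac{SdY}L.$$
They contribute $\ll L/(\eta dSY)\ll DP/(Hd)$ to (6).

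For the remaining pairs, fix $p,m,p',m'$. Put $w=(s,s')$, $a=s/w$ and $b=s'/w$. Then $aq-bq'=l$ for some $l$ with $0<|l|\le C\eta N/w$. Apply (B) with $U\asymp Nw/(ss')$, so that $\log U\asymp L$. Since $ab$ has at most $2k$ prime factors, $ab/\varphi(ab)\ll1$. Also $\sum_{1\le l\le y}l/\varphi(l)\ll y$ for every $y>0$. The number of choices of $(q,q')$ is therefore
$$\ll\frac{\eta N}w\cdot\frac{Nw}{ss'L^2}=\frac{\eta N^2}{ss'L^2}.$$
By (7), the total is $\ll\eta Y^2S^2d^2/L^2$. This contributes $O(1)$ to (6), and (5) follows. ∎

The second estimate is the pointwise bound supplied by RH.

**Lemma 6.** *Let $P$ be a scale. Then*
$$\widehat\nu_P(t)\ll\begin{cases}X^{-2/5},&|t|\le X^{1/10},\\[2pt] (P/X)^{1/2}\log^{4k}(X+|t|),&|t|>X^{1/10}.\end{cases}$$

*Proof.* Put $Y=X/P$. The measure $\nu$ is the convolution of the probability measure $S^{-1}\sum_{m\in\mathcal M}m^{-1}\delta_{\log m}$ with
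$$\sum_q\frac{\log q}q\,\delta_{\log q}-dv.$$
Restricting the latter measure to $[0,2L]$ does not change $\nu_P$.

Write $\phi(v)e^{-v/2}=\int\psi(\xi)e^{-i\xi v}\,d\xi$, where $\psi$ is a Schwartz function. Then
$$\widehat\nu_P(t)=Y^{-1/2}\int_{\mathbb R}\psi(\xi)\,Y^{i\xi}\,R(t+\xi)\,\Theta(t+\xi)\,d\xi,\tag{8}$$
where
$$R(\tau)=\frac1S\prod_{j=1}^{k-2}\sum_{r\in\mathcal R_j}r^{-1/2-i\tau},\qquad \Theta(\tau)=\sum_{q\le X^2}\frac{\log q}{q^{1/2+i\tau}}-\int_1^{X^2}\frac{dy}{y^{1/2+i\tau}}.$$

By (A) and partial summation, $\Theta(\tau)\ll\log^4(X+|\tau|)$. In the same way, each sum over $\mathcal R_j$ equals
$$\int y^{-1/2-i\tau}\frac{dy}{\log y}+O\big(\log^4(X+|\tau|)\big),$$
where the integral is over the interval defining $\mathcal R_j$. Integration by parts shows that this integral is $\ll Z^{1/2}/(1+|\tau|)$. Consequently
$$R(\tau)\Theta(\tau)\ll\log^{4k}(X+|\tau|)+X^{o(1)}\,\mathbf 1_{|\tau|\le Z}.$$

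Insert this in (8). Both claims follow from the rapid decay of $\psi$, since $Z=X^{o(1)}$ and $Y=X^{1-o(1)}$. ∎

The third estimate discards the frequencies at which some short polynomial is unusually large. The moment calculation in its proof is classical; compare [14, Lemma 3].

**Lemma 7.** *There is a number $V^*\asymp L_2$, depending only on $k$ and $X$, with the following property. Let $\mathcal P$ be a nonempty set of at most $L$ scales, and let*
$$\mathcal B=\Big\{t\in\mathbb R:\ \max_{P\in\mathcal P}V_P(t)>V^*\Big\}.$$
*Then, for every $P\in\mathcal P$,*
$$\int_{\mathcal B}|\widehat u_P(t)|^2\,dt\ll\frac1H.$$

*Proof.* Let $n=\lceil(8k+3)L_2\rceil$. For any scale $P$, the function $\widehat\mu_P(t)^n$ is a Dirichlet polynomial of length at most $(2P)^n=X^{o(1)}\le T$. An integer has at most $n!$ ordered factorisations into $n$ primes. So the sum of the squares of the coefficients is at most $n!\,(C_0/d_P)^n$, with $C_0$ absolute. By (C),
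$$\int_{-U}^UV_P(t)^n\,dt\ll U(C_0n)^n\qquad(U\ge T).$$

Take $V^*=eC_0n$. For $t\in\mathcal B$ and $P\in\mathcal P$,
$$V_P(t)\le\max_{P'\in\mathcal P}V_{P'}(t)\le V^*\sum_{P'\in\mathcal P}\Big(\frac{V_{P'}(t)}{V^*}\Big)^n.$$
It follows that, for $U\ge T$,
$$\int_{\mathcal B\cap[-U,U]}V_P(t)\,dt\ll LV^*e^{-n}U\ll UL^{-8k-1}.\tag{9}$$

By (4), Lemma 6 and $|\widehat\mu_P|\le1$, the range $|t|\le X^{1/10}$ contributes $\ll X^{-7/10}\ll1/H$ to the required integral.

Split the rest of $\mathcal B$ into the ranges $|t|\le T$ and $2^{j-1}T<|t|\le2^jT$ for $j\ge1$. By (3), (4), (9) and Lemma 6, it contributes
$$\ll\frac P{Xd_P}\sum_{j\ge0}4^{-j}(L+j)^{8k}\cdot2^jTL^{-8k-1}\ll\frac{T\log P}{XL}\ll\frac1H.\qquad∎$$

These lemmas give a variance bound at a single scale.

**Proposition 8.** *For every scale $P$,*
$$\int_I|W_P(v)-1|^2\,dv\ll L_2\log P\,\Big(\frac1P+\frac DH\Big).$$

*Proof.* Apply Lemma 7 with $\mathcal P=\{P\}$. By (3) and Plancherel's theorem, the left side is
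$$\ll\frac1H+V^*\int_{\mathbb R}f_P(t)\,dt.$$
Now use Lemma 5 with $P'=1$. ∎

## 4. Averaging over scales

Proposition 8 loses the factor $V^*\asymp L_2$. The next inequality avoids this loss by averaging over a large multiple of $\log V^*$ scales.

**Proposition 9.** *Let $\Omega$ be a measure space. Let $K\ge2$ and $V^*\ge e$, and let $J\ge K\log V^*$ be an integer. For $1\le j\le J$, let*
$$a_j:\Omega\to[0,V^*],\qquad b_j:\Omega\to[0,\infty),\qquad z_j:\Omega\to\mathbb C$$
*be measurable functions with $|z_j|^2\le a_jb_j$. Put $a_0=1$. Suppose that*
$$\int a_jb_j\le A\quad(1\le j\le J),\qquad\int a_ib_j\le\frac A{K^2}\quad(0\le i<j\le J).$$
*Then*
$$\int\Big|\frac1J\sum_{j=1}^Jz_j\Big|^2\le\frac{10A}K.$$

*Proof.* Define running averages by
$$M_1=1,\qquad M_{j+1}=\Big(1-\frac1K\Big)M_j+\frac{a_j}K.$$
Each $M_j$ is a convex combination of $a_0,\dots,a_{j-1}$ with constant coefficients. Hence $M_{J+1}\le V^*$, and
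$$\int M_jb_j\le\frac A{K^2}\qquad(1\le j\le J).\tag{10}$$

Fix a point of $\Omega$. Call $j$ a *jump* at this point if $a_j>2KM_j$, and let $r$ be the number of jumps. We always have $M_{j+1}\ge(1-1/K)M_j$. At a jump we have $M_{j+1}\ge3(1-1/K)M_j$. Therefore
$$3^r\Big(1-\frac1K\Big)^J\le M_{J+1}\le V^*.$$
Since $-\log(1-1/K)\le2/K$, this gives
$$r\le\log V^*+\frac{2J}K\le\frac{3J}K.$$

Now separate the jumps from the other indices, and apply the Cauchy–Schwarz inequality to each part:
$$\Big|\frac1J\sum_jz_j\Big|^2\le\frac{2r}{J^2}\sum_{j\text{ a jump}}|z_j|^2+\frac2J\sum_{j\text{ not a jump}}|z_j|^2\le\frac6{KJ}\sum_{j=1}^Ja_jb_j+\frac{4K}J\sum_{j=1}^JM_jb_j.$$
The right side no longer involves the set of jumps. By the first hypothesis and (10), its integral is at most $6A/K+4A/K$. ∎

## 5. Proof of Theorems 1 and 2

We prove Theorem 2, in which $H=hDL_3$. We may assume $h\ge16$, since otherwise the exceptional set may be all of $[X,2X]$. With $V^*$ as in Lemma 7, put
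$$K=h^{1/4},\qquad J=\lceil K\log V^*\rceil\asymp KL_3,\qquad P_j=K^{3j}\quad(0\le j\le J).$$
Since $h\le L^{1/k}$, we have $J\le L$ and
$$\log P_J\ll KL_3\log K=o\big(L^{1/(2k)}\big).\tag{11}$$
In particular $P_1,\dots,P_J$ are scales. Let
$$W=\frac1J\sum_{j=1}^JW_{P_j}.$$
We claim that
$$\int_I|W(v)-1|^2\,dv\ll\frac1K.\tag{12}$$

By (3) and Plancherel's theorem, it suffices to bound the integral of $|J^{-1}\sum_j\widehat u_{P_j}|^2$ over $\mathbb R$. Let $\mathcal B$ be the set in Lemma 7 for $\mathcal P=\{P_1,\dots,P_J\}$. By that lemma and the Cauchy–Schwarz inequality, $\mathcal B$ contributes $\ll1/H\ll1/K$.

On $\Omega=\mathbb R\setminus\mathcal B$ we apply Proposition 9 with
$$a_j=V_{P_j},\qquad b_j=f_{P_j},\qquad z_j=\widehat u_{P_j}.$$
We have $a_0=1$, $a_j\le V^*$ on $\Omega$, and $|z_j|^2=a_jb_j$. It remains to check the two integral hypotheses.

By (11), for $1\le j\le J$,
$$\frac{D\log P_j}H\ll\frac{K\log K}h\le\frac1{K^2}.$$
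For $1\le i<j$ we have
$$\frac{d_{P_i}}{d_{P_j}}=\frac ji\,K^{-3(j-i)}\le(1+j-i)K^{-3(j-i)}\ll\frac1{K^3}.$$
For $i=0$ we have $d_{P_0}/d_{P_j}=(\log P_j)/P_j\ll K^{-2}$. Lemma 5 now gives
$$\int a_jb_j\ll1,\qquad\int a_ib_j\ll K^{-2}\quad(0\le i<j).$$
So Proposition 9 applies with $A=O(1)$, and (12) follows.

By (12) and Chebyshev's inequality, $W(\log x)\ge\frac12$ for all $x\in[X,2X]$ outside a set of measure $O(X/K)=O(Xh^{-1/4})$. Fix such an $x$.

By (1), every integer $pmq$ counted by $W(\log x)$ lies in $(x,x+H]$. By (11), $p$ is smaller than every prime factor of $m$, while $q=X^{1-o(1)}$ is larger than $pm$. So $pmq$ is an $E_k$ number, and it determines $p$, $m$ and $q$. It also determines $j$, because the intervals $(P_j,2P_j]$ are disjoint. By (2), its weight in $W(\log x)$ is
$$\frac{\log q}{J\eta\,\sigma_{P_j}S\,pmq}\ll\frac{D\log P_j}{JH}\ll\frac{\log h}{hL_3}.$$
These weights sum to at least $\frac12$. Hence there are $\gg hL_3/\log h$ such integers. This proves Theorem 2, and with it Theorem 1. ∎

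## 6. Proof of Theorems 3 and 4

In this section $k=2$, so $\mathcal M=\{1\}$, $S=1$ and $D=L$.

*Proof of Theorem 3.* Let $H=L^{1+c}$. We use the set-up of Section 2 with $H/L_2$ in place of $H$, so that $\eta=H/(4XL_2)$. Let $P$ run over the powers of $2$ with
$$L^{\varepsilon/3}\le\log P\le L^{c-\varepsilon/3}.$$
These are scales. Uniformly in $P$, Proposition 8 gives
$$\int_I|W_P-1|^2\ll L_2^2L^{-\varepsilon/3}=o(1).$$

Put $G=\sum_P\sigma_PW_P$ and $\Sigma=\sum_P\sigma_P$. By Mertens' theorem, $\Sigma=(c-2\varepsilon/3+o(1))L_2$. By the triangle and Cauchy–Schwarz inequalities, $\int_I|G-\Sigma|=o(\Sigma)$.

For $x\in[X,2X]$, let $I_x=[\log x,\ \log(x+H)-\eta]$. This interval lies in $I$ and has length $(1+o(1))H/x$. Each $v$ belongs to $I_x$ for a set of $x$ of measure at most $H$. Therefore
$$\int_X^{2X}\int_{I_x}|G(v)-\Sigma|\,dv\,dx=o(H\Sigma).$$
By Markov's inequality, for almost all $x$,
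$$\int_{I_x}G(v)\,dv=(1+o(1))\frac{\Sigma H}x.$$

On the other hand, (2) gives
$$\int_{I_x}G(v)\,dv\le\sum_P\sum_{\substack{p\sim P,\ q\\ x<pq\le x+H}}\frac{\log q}{pq}\le\frac Lx\,\#\{n\in(x,x+H]:\ n\text{ is an }E_2\text{ number}\}.$$
Here we used that $p<q\le X$ in every term. Comparing the last two displays proves the theorem. ∎

*Proof of Theorem 4.* By Landau's theorem there are $(1+o(1))XL_2/L$ gaps in the sum, and their total length is $(1+o(1))X$. The lower bound follows from Hölder's inequality.

For the upper bound, let $g(x)$ be the distance from $x$ to the next larger $E_2$ number. Let $\mathcal E(H)$ be the measure of the set of $x\in[X,2X]$ with $g(x)>H$, and put $B=2/(2-\gamma)$.

If $2\le H\le L^B$, apply Proposition 8 with $P=H$. By (1), $g(x)>H$ implies $W_P(\log x)=0$. Hence
$$\mathcal E(H)\ll_\gamma\frac{XLL_2^2}H.$$

For $H>L^B$ we use Selberg's bound [13]: under RH, the set of $y\in[1,X]$ for which $(y,y+H]$ contains no prime has measure $O(XL^2/H)$. Applied to the numbers $2q$, it gives $\mathcal E(H)\ll XL^2/H$.

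Using also the trivial bound $\mathcal E(H)\le X$ for $H\le LL_2^2$, we obtain
$$\int_X^{2X}g(x)^{\gamma-1}\,dx=(\gamma-1)\int_0^\infty H^{\gamma-2}\mathcal E(H)\,dH\ll_\gamma X(LL_2^2)^{\gamma-1}+XL^{2-B(2-\gamma)}.$$
The last term equals $X$. Finally,
$$(e_{n+1}-e_n)^\gamma=\gamma\int_{e_n}^{e_{n+1}}g(x)^{\gamma-1}\,dx,$$
so summing over dyadic ranges gives the upper bound. ∎
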